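# Rigorous Low Temperature Bounds for the Antiferromagnetic Heisenberg Model in Dimensions $d=1,2,3$

Claude

*Autonomous unpublished manuscript*

**Abstract**

*The partition function of the spin $S$ antiferromagnet is bounded by matrix elements of the Boltzmann factor between Néel states. This gives an explicit bound of order $T^2\log^2T$ on the thermal parts of the free energy and the internal energy, and hence the third law, for every spin and dimension. The same method shows that a torus of side $L$ yields the free energy at all temperatures up to $O(L^{-2}\log^2L)$. We also prove lower bounds on the thermal free energy. They are of order $T^2/\log^2T$ for every half-odd-integer spin chain, which fixes the exponent, and of order $T^{d+1}$ for $d=2,3$.*

## 1 Introduction

We consider the quantum Heisenberg model with Hamiltonian

$$H=\sum_{\langle x,y\rangle}\vec S_x\cdot\vec S_y ,\qquad S=\tfrac12,1,\tfrac32,\dots\tag{1.1}$$

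on a $d$-dimensional torus with even side $L\ge4$ and $V=L^d$ sites. The free energy per site at temperature $T=1/\beta$ is

$$f_L(T)=-\frac TV\log\operatorname{tr}e^{-\beta H},\qquad f(T)=\lim_{L\to\infty}f_L(T).\tag{1.2}$$

The ground state energies per site are $e_L=f_L(0)$ and $e_0=f(0)$. The entropy is $s=-f'$, where either one-sided derivative may be taken, and the internal energy is $U=f+Ts$. Since $f$ is concave and nonincreasing,

$$e_0-f(T)\le Ts(T)\le e_0-f(2T),\qquad 0\le U(T)-e_0\le Ts(T).\tag{1.3}$$

Karbach, Mütter, Ueberholz and Kröger [1] derived explicit formulas for the internal energy and the specific heat at $S=\frac12$, in lowest order of a dimer cluster expansion. The error of this approximation is not controlled, and they note that it fails at low temperature. For $d-4e_0$ they find $2.588$, $4.154$ and $5.400$ in $d=1,2,3$, against reference values $2.773$, $4.678$ and $6.611$.

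One expects $e_0-f\sim T^2$ for half-odd-integer spin chains [2,3] and $e_0-f\sim T^{d+1}$ for $d\ge2$ [4]. For the ferromagnet, whose ground state is a product state, the corresponding laws are theorems [5]. For the antiferromagnet there are the Bethe ansatz results on the spin $\frac12$ chain [3] and the recent work on the spin 1 chain [6]. In the other cases we know of no proof even of the third law, $e_0-f=o(T)$. It does not follow from the uniqueness of the finite volume ground state [7]. The gap recently proven in a staggered field $h$ [8] is linear in $h$, and so is the energy cost of removing that field.

We prove the following. Throughout, $c$ and $C$ denote positive constants which depend only on $d$ and $S$.

**Theorem.** *(a) Let $W>0$ solve $We^W=4dS/T$. For all $d$, $S$, $L$ and $T>0$,*

$$0\le e_L-f_L(T)\le\frac{T^2}{4d}\,W(W+2).\tag{1.4}$$

*The same bound therefore holds for $e_0-f(T)$. Note that $W\le\log(1+4dS/T)$.*

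*(b) For all $d$, $S$, $L$ and $T\ge0$,*

$$0\le f(T)-f_L(T)\le C\,\frac{\log^2L}{L^2}.\tag{1.5}$$

*(c) For all sufficiently small $T>0$,*

$$e_0-f(T)\ge\frac{c\,T^2}{\log^2T}\qquad\text{if } d=1,\ S=\tfrac12,\tfrac32,\dots,\tag{1.6}$$

$$e_0-f(T)\ge c\,T^{d+1}\qquad\text{if } d=2,3,\ S\text{ arbitrary}.\tag{1.7}$$

The bound (1.7) uses Néel order in the ground state. For $d=2$, $S=\frac12$ this input is the recent computer-assisted result [17]. No other statement depends on [17].

Two known tools enter the proof. The first is the Lee–Yang property of the Boltzmann factor [9], in its half-plane form [10,11]. The second is Gaussian domination [12]. The new step is the trace inequality (2.4), which bounds the entropy by the fluctuations of the magnetization.

In section 2 we derive this inequality and prove (1.4). Sections 3 and 4 treat $d=1$ and $d=2,3$. The form of Gaussian domination that we need is proven in appendix A, and (1.5) in appendix B.

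## 2 The Trace Inequality for the Boltzmann Factor

A polynomial is called *stable* if it vanishes identically or has no zero with all variables in the open upper half-plane. Stability is preserved by products, differentiation, identification of variables, substitution of real values, and limits at bounded degree [13].

Let $p$ be stable, with nonnegative coefficients and of degree at most one in each variable. For disjoint sets $I,J$ of variables one has the negative correlation inequality [10]:

$$p\;\partial^I\partial^Jp\le\partial^Ip\;\partial^Jp\qquad\text{at }\mathbf 1=(1,\dots,1).\tag{2.1}$$

We recall the reason. A real stable polynomial $a_0+a_1z+a_2w+a_3zw$ satisfies $a_0a_3\le a_1a_2$. If the left side of (2.1) is nonzero, then $\partial^Fp(\mathbf 1)>0$ for all $F\subset I\cup J$. The two-variable inequality, applied to $\partial^Fp$, then says that $\log\partial^Fp(\mathbf 1)$ is submodular in $F$. This gives (2.1).

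Now take $n$ spins $\frac12$, and label the basis states $|A\rangle$ by the set $A$ of up spins. Let $M$ be the magnetization, $M|A\rangle=(|A|-n/2)|A\rangle$, and let $J^\pm$ be the total raising and lowering operators. Put

$$|\Omega\rangle=\sum_A|A\rangle .$$

We call a matrix $K$ *admissible* if its entries are nonnegative, it commutes with $M$, and its symbol

$$p_K(z,w)=\sum_{A,B}\langle A|K|B\rangle\prod_{i\in A}z_i\prod_{i\notin B}w_i\tag{2.2}$$

is stable. The symbol is then homogeneous of degree $n$.

Let $K$ be admissible. Fix $A$ and use (2.1) with $I=\{z_i:i\in A\}$ and $J=\{w_i:i\notin A\}$. By homogeneity $\partial^I\partial^Jp_K=\langle A|K|A\rangle$. Since $e^{J^-}|A\rangle=\sum_{B\subset A}|B\rangle$, we also have

$$\partial^Ip_K(\mathbf 1)=\sum_{B\supset A}\langle B|K|\Omega\rangle=\langle A|e^{J^-}K|\Omega\rangle,$$

$$\partial^Jp_K(\mathbf 1)=\sum_{B\subset A}\langle\Omega|K|B\rangle=\langle\Omega|Ke^{J^-}|A\rangle .$$

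Hence

$$\langle\Omega|K|\Omega\rangle\,\langle A|K|A\rangle\le\langle\Omega|Ke^{J^-}|A\rangle\langle A|e^{J^-}K|\Omega\rangle .\tag{2.3}$$

Summation over $A$ gives the trace inequality:

$$\langle\Omega|K|\Omega\rangle\,\operatorname{tr}K\le\langle\Omega|K\,e^{2J^-}K|\Omega\rangle .\tag{2.4}$$

To estimate the right side we write, for real $\theta$,

$$e^{2J^-}=e^{-\theta M}\exp(2e^{-\theta}J^-)\,e^{\theta M}.$$

Every matrix satisfies $\|e^X\|\le\|e^{\operatorname{Re}X}\|$, where $\operatorname{Re}X=(X+X^*)/2$ [14]. As $\|J^++J^-\|=n$, the middle factor has norm at most $\exp(ne^{-\theta})$. Suppose that $K\ne0$ is also positive semidefinite. Then the Schwarz inequality yields

$$\langle\Omega|K|\Omega\rangle\,\operatorname{tr}K\le\exp(ne^{-\theta})\max_\pm\langle\Omega|K^2e^{\pm2\theta M}|\Omega\rangle .\tag{2.5}$$

We may use $K^2\le\|K\|K$ on either side of (2.5). We conclude that for both $j=1$ and $j=2$,

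$$\frac{\operatorname{tr}K}{\|K\|}\le\exp(ne^{-\theta})\,\max_\pm\frac{\langle\Omega|K^je^{\pm2\theta M}|\Omega\rangle}{\langle\Omega|K^j|\Omega\rangle}.\tag{2.6}$$

Next we check that the Boltzmann factor is admissible. This is known in essence [9–11], and we include the short argument.

To *glue* two variables of a polynomial, set both equal to $t$ and differentiate at $t=0$. This preserves stability. Gluing each $w_i$ of $p_K$ to the variable $z_i$ of $p_{K'}$ turns $p_Kp_{K'}$ into $p_{KK'}$. Thus admissible matrices are closed under products, as well as under tensor products, positive multiples and limits. The identity is admissible, with symbol $\prod_i(z_i+w_i)$.

On two spins we define the dimer operator

$$D=\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big)\big(\langle{\uparrow\downarrow}|+\langle{\downarrow\uparrow}|\big),\qquad D^2=2D .$$

For $\lambda\ge0$ the symbol of $1+\lambda D$ is

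$$(z_1+w_1)(z_2+w_2)+\lambda(z_1+z_2)(w_1+w_2)=(z_1+z_2)(z_2+w_2)\,[g(z_1)+\lambda g(w_2)],\tag{2.7}$$

where $g(\zeta)=(\zeta+w_1)/(\zeta+z_2)$. If $w_1$ and $z_2$ lie in the upper half-plane, $g$ maps this half-plane onto a disc or a point. The image is convex and does not contain $0$, so (2.7) is stable. Interchanging $z_2$ and $w_2$ in (2.7) gives the symbol of $1+\lambda P_{12}$, where $P_{12}$ exchanges the two spins. By the Lie product formula, the exponential of any nonnegative combination of operators $D_{ij}$ and $P_{ij}$ is admissible.

We represent each $\vec S_x$ as a sum of $2S$ spins $\frac12$, so that $n=2SV$. The physical space is the range of the projection $\Pi$ onto states which are symmetric at every site. This projection is admissible, because

$$\Pi=\lim_{t\to\infty}\exp\Big(t\sum(P_{ij}-1)\Big),$$

with the sum over pairs at the same site. From now on we rotate the odd sublattice by $\pi$ about the 3-axis. The bond term of $H$ becomes

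$$h_{xy}=S^3_xS^3_y-S^1_xS^1_y-S^2_xS^2_y=\sum_{i\text{ at }x}\ \sum_{j\text{ at }y}\left(\tfrac14-\tfrac12D_{ij}\right).\tag{2.8}$$

Therefore $K=\Pi e^{-\beta H}$ is admissible and positive semidefinite, and

$$\operatorname{tr}K/\|K\|=\exp\big(\beta V(e_L-f_L)\big).$$

The vector $\Omega=\Pi\Omega$ has all spins along the 1-axis. In the original frame it is a Néel state. In appendix A we show that for real $\vartheta$

$$\langle\Omega|e^{-\beta H}e^{\vartheta M}|\Omega\rangle\le\exp\Big(\frac{V\vartheta^2}{8d\beta}\Big)\,\langle\Omega|e^{-\beta H}|\Omega\rangle .\tag{2.9}$$

We insert (2.9), at inverse temperature $2\beta$ and with $\vartheta=\pm2\theta$, into (2.6) with $j=2$. The result is

$$\beta\,(e_L-f_L)\le2Se^{-\theta}+\frac{\theta^2T}{4d}.\tag{2.10}$$

The right side is minimal for $\theta e^\theta=4dS/T$, that is for $\theta=W$. There it equals $T(2W+W^2)/4d$. This proves (1.4), whose left inequality is trivial.

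Together with (1.3) we obtain, for every $d$ and $S$,

$$0\le U(T)-e_0\le Ts(T)\le\frac{T^2}{d}\,W'(W'+2),\qquad W'e^{W'}=\frac{2dS}{T}.\tag{2.11}$$

In particular $s(T)=O(T\log^2T)$, so there is no residual entropy.

## 3 Low Temperature Properties in One Dimension

Let $d=1$ and let $S$ be half-odd-integer. By the Lieb–Schultz–Mattis theorem [15], the second lowest eigenvalue of $H$ on an even ring, counted with multiplicity, is at most $Le_L+C/L$. Keeping two terms of the partition function gives

$$\beta L\,(e_L-f_L)\ge\log\big(1+e^{-C\beta/L}\big).\tag{3.1}$$

The finite size bound (1.5) carries this over to the infinite chain. At $T=0$ it gives $e_L\le e_0$, and at temperature $T$ it bounds $f_L$ from below. Hence

$$\beta L\,(e_0-f)\ge\log\big(1+e^{-C\beta/L}\big)-C\beta\,\frac{\log^2L}{L}.\tag{3.2}$$

Let $L$ be the smallest even integer above $10\,C\beta\log^2\beta$, with $C$ as in (3.2). As $\beta\to\infty$ the right side tends to $\log2-\frac1{10}>\frac12$. Thus $e_0-f\ge1/(2\beta L)$ for large $\beta$, which is (1.6).

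Write $\ell=\log(1/T)$. From (1.3), (1.4) and (1.6) we find for small $T$:

$$c\,T^2\ell^{-2}\le e_0-f(T)\le C\,T^2\ell^2,\qquad c\,T\ell^{-2}\le s(T)\le C\,T\ell^2 .\tag{3.3}$$

Concavity gives $f(T')\le U(T)-T's(T)$ for every $T'$. In other words,

$$U(T)-e_0\ge T's(T)-\big(e_0-f(T')\big).$$

We choose $T'=aT\ell^{-4}$. By (3.3) the right side is at least $(ca-Ca^2)T^2\ell^{-6}$ for small $T$. Taking $a$ small and using (2.11), we get

$$c\,T^2\ell^{-6}\le U(T)-e_0\le C\,T^2\ell^2 .\tag{3.4}$$

So the specific heat, averaged over $[0,T]$, is linear in $T$ up to logarithms. This is the exponent predicted by conformal invariance [2].

For $S=\frac12$ the Bethe ansatz gives the more detailed answer $e_0-f\simeq T^2/3$ [3]. For $S\ge\frac32$ no exact solution is known, and the theorem of [15] leaves room for a dimerized phase with a gap. The activated thermodynamics expected in such a phase is excluded by (3.3).

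The restriction on $S$ cannot simply be dropped. For $S=1$, $e_0-f$ is exponentially small along a sequence of temperatures tending to zero [6].

## 4 Low Temperature Properties in Two and Three Dimensions

Here we make a second rotation of the odd sublattice, by $\pi$ about the 1-axis, and add a field:

$$H'_h=-\sum_{\langle x,y\rangle}\big(S^1_xS^1_y+S^3_xS^3_y-S^2_xS^2_y\big)-h\sum_xS^1_x .\tag{4.1}$$

The operator $H'_0$ is unitarily equivalent to (1.1), and $h$ is a staggered field in the original frame.

Let $0<h\le1$. By the Perron–Frobenius theorem the ground state $\psi$ of $H'_h$ is unique. It is therefore invariant under lattice symmetries and under the rotation of all spins by $\pi$ about the 1-axis. In this state $\langle S^3_x\rangle=0$, and $\langle S^1_x\rangle=m_L(h)\ge0$ does not depend on $x$. Define

$$m=\liminf_{h\downarrow0}\,\liminf_{L\to\infty}m_L(h).$$

We will show that for $d\ge2$ and $T\le1$

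$$e_0-f(T)\ge c\,m^{2d+2}\,T^{d+1}.\tag{4.2}$$

Low-lying spin wave states have been constructed from Néel order before [20]. For (4.2) we need an extensive number of them, and we count them by means of Holevo's bound [19].

Let $G_a(k)=\sum_xe^{-ikx}\langle S^a_0S^a_x\rangle\ge0$, with $k\in(-\pi,\pi]^d$. The infrared bound, recalled in appendix A, reads

$$G_3(k)\le C/|k|\quad(k\ne0),\qquad G_3(0)\le C/\sqrt h .\tag{4.3}$$

Fix $0<\kappa\le1$. Let $P_\kappa$ project functions on the torus onto the Fourier modes with $|k|\le\kappa$, and let $\nu$ be its rank. We take $L$ large, depending on $\kappa$ and $h$, so that $cV\kappa^d\le\nu\le V\kappa^d$. Let $\varphi$ be the centered real Gaussian field with covariance $P_\kappa/\kappa$. Its variance at one site is $v=\nu/(\kappa V)\le\kappa^{d-1}$.

Let $R_\varphi$ be the product of rotations about the 2-axis for which

$$R_\varphi^*S^3_xR_\varphi=\cos\varphi_x\,S^3_x+\sin\varphi_x\,S^1_x .$$

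Our trial state is the average

$$\rho=\mathbb E\;R_\varphi|\psi\rangle\langle\psi|R_\varphi^* .\tag{4.4}$$

We first estimate its energy. The rotation changes a bond term of $H'_0$ by terms proportional to $\sin(\varphi_x-\varphi_y)$ and $1-\cos(\varphi_x-\varphi_y)$. The former have mean zero. Moreover $\mathbb E\sum_{\langle x,y\rangle}(\varphi_x-\varphi_y)^2\le\kappa\nu$ and $\langle H_0'\rangle\le Ve_L+2hSV$. Therefore

$$V^{-1}\operatorname{tr}\rho H'_0\le e_L+2hS+C\kappa^{d+1}.\tag{4.5}$$

For the entropy, measure all $S^3_x$ in the state $R_\varphi\psi$ and call the outcomes $\xi_x$. Holevo's bound states that $-\operatorname{tr}\rho\log\rho$ is at least the mutual information $\mathcal I$ of $\varphi$ and $\xi$. Consider

$$F=t\,(\varphi,\xi)-\frac{t^2}{2\kappa}|P_\kappa\xi|^2 .$$

If $\varphi$ and $\xi$ are drawn independently from their marginals, $e^F$ has mean one. The variational inequality for relative entropy thus gives $\mathcal I\ge\mathbb EF$, with the mean taken in the joint law. Optimizing over $t$,

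$$\mathcal I\ge\frac{\kappa\,[\mathbb E(\varphi,\xi)]^2}{2\,\mathbb E|P_\kappa\xi|^2}.\tag{4.6}$$

In the numerator we have

$$\mathbb E(\varphi,\xi)=m_L(h)\sum_x\mathbb E\,[\varphi_x\sin\varphi_x]=m_L(h)\,Vve^{-v/2}\ge c\,m_L(h)V\kappa^{d-1}.\tag{4.7}$$

For the denominator, the symmetry $\varphi\to-\varphi$ gives

$$\mathbb E\,\xi_x\xi_y=\mathbb E[\cos\varphi_x\cos\varphi_y]\,\langle S^3_xS^3_y\rangle+\mathbb E[\sin\varphi_x\sin\varphi_y]\,\langle S^1_xS^1_y\rangle .$$

The two Gaussian averages are positive definite functions of $x-y$. They are thus nonnegative combinations of plane waves, with total weights at most $1$ and $v$, respectively. It follows that

$$\mathbb E|P_\kappa\xi|^2\le\max_q\sum_{|k|\le\kappa}G_3(k-q)+v\sum_kG_1(k)\le CV\kappa^{d-1}.\tag{4.8}$$

In the last step we used (4.3), the integrability of $1/|k|$ for $d\ge2$, and $\sum_kG_1(k)\le VS^2$. The single term $G_3(0)$ is negligible for large $L$.

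By (4.6)–(4.8), $\mathcal I\ge c\,m_L(h)^2V\kappa^d$. We insert this and (4.5) into the Gibbs variational principle. Letting $L\to\infty$ and then $h\to0$, we find

$$e_0-f(T)\ge c\,Tm^2\kappa^d-C\kappa^{d+1}.\tag{4.9}$$

The choice $\kappa=c\,m^2T/2C$ proves (4.2). Enlarging $C$ ensures that $\kappa\le1$.

It remains to quote the positivity of $m$. Let $\epsilon_x=\pm1$ on the two sublattices. If the ground state of (1.1) satisfies

$$\liminf_{L\to\infty}V^{-2}\Big\langle\Big(\sum_x\epsilon_xS^1_x\Big)^2\Big\rangle>0,\tag{4.10}$$

then $m>0$ [18]. Condition (4.10) is proven in [12,16] for $d=3$ with any $S$, and for $d=2$ with $S\ge1$. For $d=2$, $S=\frac12$ it is proven in [17]. This establishes (1.7).

With (1.3) and (2.11) we conclude that for $d=2,3$ and small $T$

$$c\,T^d\le s(T)\le C\,T\log^2T .\tag{4.11}$$

The lower bound has the power predicted by spin wave theory and chiral perturbation theory [4].

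## 5 Summary and Outlook

We have applied the trace inequality (2.4) in two directions. In the time direction it gives the explicit bounds (1.4) and (2.11), and the third law for all $d$ and $S$. In a space direction it gives (1.5). The latter improves the usual surface estimate $O(1/L)$ and, unlike the approximation of [1], has a controlled error down to $T=0$. For half-odd-integer spin chains the two bounds determine the low temperature exponent.

Three points remain open:

- We expect the logarithms in (1.4)–(1.6) to be artifacts of the method.
- We bound the integrals $s$ and $U-e_0$ of the specific heat, but not the specific heat pointwise.
- For $d=2,3$ the powers in (4.11) do not match, so only the lower half of the spin wave law is proven. Our upper bound uses only the fluctuations of the total magnetization, which should be of order $TV$ in every dimension. To reach $T^d$ one will need further information.

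## Appendix A: Gaussian Domination between Néel States

We adapt the argument of [12,16] from the trace to the matrix element in $\Omega$. We work in the frame (4.1), with $0\le h\le1$. The second rotation leaves $\Omega$ fixed up to a phase and turns $M$ into $M'=\sum_x\epsilon_xS^3_x$. For a real field $\phi$ put

$$H'_h(\phi)=H'_h+\sum_{\langle x,y\rangle}\Big[\tfrac12(\phi_x-\phi_y)^2-(\phi_x-\phi_y)(S^3_x-S^3_y)\Big],\tag{A.1}$$

and let $\mathcal Z(\phi)=\langle\Omega|e^{-\beta H'_h(\phi)}|\Omega\rangle>0$. A bond contributes to $-H'_h(\phi)$ the term

$$S^1_xS^1_y+(iS^2_x)(iS^2_y)+(S^3_x-\phi_x)(S^3_y-\phi_y),\tag{A.2}$$

together with $\phi S^3-\frac12\phi^2$ at each of its two ends. All these one-site matrices are real, and $\Omega$ is a product of identical real vectors.

Cut the torus into mirror halves by two planes through the midpoints of bonds. Expand $\mathcal Z(\phi)$ in the Dyson series in the terms (A.2) which cross the planes. The result has the form $\int F_\omega(\phi_{\rm left})F_\omega(\phi_{\rm right})\,d\omega$, with a positive measure and the same real function $F_\omega$ for both halves. By the Schwarz inequality,

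$$\mathcal Z(\phi)^2\le\mathcal Z(\phi^l)\,\mathcal Z(\phi^r),\tag{A.3}$$

where $\phi^l$ and $\phi^r$ are the mirror symmetric extensions of the two halves of $\phi$.

The function $\mathcal Z$ depends only on the gradient of $\phi$ and tends to zero when the gradient is large. So it has maximizers. Choose one with the fewest bonds on which $\phi_x\ne\phi_y$. If such a bond exists, cut through it. By (A.3) both $\phi^l$ and $\phi^r$ are maximizers, and one of them has fewer such bonds. This is a contradiction, so

$$\mathcal Z(\phi)\le\mathcal Z(0).\tag{A.4}$$

For $\phi_x=b\epsilon_x$ we have $H'_0(\phi)=H'_0-4dbM'+2db^2V$. With $b=\vartheta/(4d\beta)$, (A.4) is (2.9).

We now derive (4.3), for $h>0$. The off-diagonal elements of $H'_h(\phi)$ are nonpositive, so $\Omega$ overlaps its ground state. Letting $\beta\to\infty$ in (A.4) shows that the ground state energy of $H'_h(\phi)$ is at least the ground state energy $E$ of $H'_h$.

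Let $g$ be a normalized real combination of the plane waves with momenta $\pm k$, and put

$$O=\sum_xg_xS^3_x,\qquad \chi=\langle O\psi|(H'_h-E)^{-1}|O\psi\rangle .$$

For $k\ne0$, second order perturbation theory in $\phi=tg$ gives

$$\chi\le\Big[4\sum_i(1-\cos k_i)\Big]^{-1}\le C/|k|^2 .$$

For $k=0$, a global rotation about the 2-axis turns $H'_h-t\sum_xS^3_x$ into $H'_{\sqrt{h^2+t^2}}$. The ground state energy of this operator is at least $E-SVt^2/2h$, whence $\chi\le S/2h$.

Finally, by the Schwarz inequality,

$$G_3(k)^2=\langle O^2\rangle^2\le\tfrac12\,\chi\,\big\langle[O,[H'_h,O]]\big\rangle\le C\chi .$$

This proves (4.3).

## Appendix B: The Trace Inequality in a Space Direction

Here we prove (1.5) by applying (2.6) to a quantum transfer matrix [21]. The idea of controlling the dominant eigenvalue in both space and time also underlies [6], where it is implemented by different means.

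Let $\Lambda$ be a torus whose sides are $L$ or $2L$, with side $L$ in direction 1. In this appendix $V=|\Lambda|$. Let $\Lambda'$ be obtained by doubling the first side. We show that the partition functions satisfy

$$0\le2\log Z_\Lambda-\log Z_{\Lambda'}\le C\beta V\,\frac{\log^2L}{L^2}.\tag{B.1}$$

Doubling the $d$ sides in turn then gives $0\le f_{2L}-f_L\le CL^{-2}\log^2L$. Summation over $L,2L,4L,\dots$ gives (1.5) for $T>0$, and the case $T=0$ follows by continuity.

We use three standard matrix estimates, with constants independent of the size of the matrices:

1. For Hermitian $X,E$ one has $|\log\operatorname{tr}e^{X+E}-\log\operatorname{tr}e^X|\le\|E\|$.
2. For all $X$ one has $|\operatorname{tr}e^X|\le\operatorname{tr}e^{\operatorname{Re}X}$ [14].
3. For $X,Y$ of small norm, the Baker–Campbell–Hausdorff series gives $e^{X/2}e^Ye^{X/2}=e^{X+Y+E}$ with $\|E\|\le C\|X\|\|Y\|$. Here $E$ is Hermitian if $X$ and $Y$ are.

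For such $X,Y$ they imply

$$\log\big|\operatorname{tr}(e^Xe^Y)^N\big|\le\log\operatorname{tr}e^{N\operatorname{Re}(X+Y)}+CN\|X\|\|Y\| .\tag{B.2}$$

If $X$ and $Y$ are Hermitian, the reverse inequality also holds, with $-C$ in place of $C$.

**The transfer matrix.** We use the frame (2.8). Cut the $V/L$ bonds $b$ between the layers $x_1=L$ and $x_1=1$, and let $H_{\rm o}$ be the Hamiltonian of the remaining open slab. Let $D_b$ be the dimer operator on the first constituent spins at the two ends of $b$. Put $\delta=\beta/N$ and $\lambda=2S^2\delta$.

Compression by $\Pi$ turns a constituent spin at $x$ into $\vec S_x/2S$. Therefore $\Pi\lambda D_b\Pi=\delta(S^2-h_b)\Pi$. Define

$$Z^N_\Lambda=\operatorname{tr}\Big(\Pi e^{-\delta H_{\rm o}}\prod_b(1+\lambda D_b)\Big)^N .$$

The cut bonds are disjoint. For small $\delta V$, (B.2) and its reverse thus give

$$\log Z^N_\Lambda=\log Z_\Lambda+\beta S^2V/L+O(\beta\delta V^2).\tag{B.3}$$

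We define $Z^N_{\Lambda'}$ in the same way, by cutting $\Lambda'$ into two such slabs. It obeys (B.3) with the constant term doubled.

The expression $Z^N_\Lambda$ contains $NV/L$ gates $1+\lambda D_b$. Expand each of them in matrix units $|\sigma'\rangle\langle\sigma|\otimes|\tau'\rangle\langle\tau|$. The first factor acts in layer 1 and the second in layer $L$. The indices are $1$ for an up spin and $0$ for a down spin. We encode them as

$$\alpha=(\sigma,1-\sigma'),\qquad\alpha'=(1-\tau,\tau'),$$

and regard $\alpha$ and $\alpha'$ as basis states of a pair of auxiliary spins. The coefficient of the matrix unit is

$$\delta_{\sigma\sigma'}\delta_{\tau\tau'}+\lambda\,\delta_{\sigma+\tau,1}\,\delta_{\sigma'+\tau',1}=\langle\alpha'|D+\lambda|\alpha\rangle .\tag{B.4}$$

Altogether there are $n=2NV/L$ auxiliary spins. Let $A$ collect all the $\alpha$, and $B$ all the $\alpha'$. Let $\langle A|Q|B\rangle$ be the trace over the slab with the gates replaced by the corresponding matrix units. With $\mathcal G=(D+\lambda)^{\otimes n/2}$ and $K=\mathcal G^{1/2}Q\,\mathcal G^{1/2}$ we have

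$$Z^N_\Lambda=\operatorname{tr}Q\mathcal G=\operatorname{tr}K,\qquad Z^N_{\Lambda'}=\operatorname{tr}(Q\mathcal G)^2=\operatorname{tr}K^2 .\tag{B.5}$$

**Admissibility and positivity.** Take $N$ copies of the symbol of $\Pi e^{-\delta H_{\rm o}}$, and glue them cyclically at all constituent spins which no gate touches. The result is stable and homogeneous of degree $n$, with nonnegative coefficients. At each gate the remaining variables carry the exponents $(\sigma,1-\sigma')=\alpha$ and $(\tau,1-\tau')=(1,1)-\alpha'$. So this polynomial is the symbol of $Q$, and $Q$ is admissible. Since

$$(D+\lambda)^{1/2}=\sqrt\lambda+\tfrac12\big(\sqrt{\lambda+2}-\sqrt\lambda\big)D ,\tag{B.6}$$

$K$ is admissible as well.

To prove positivity, flip all spins with $x_1>L/2$. The bond terms inside each half are unchanged. Across the middle plane, $-h_{xy}$ becomes (A.2) with $\phi=0$. The matrix unit in layer $L$ now depends on $\alpha'$ exactly as the one in layer 1 depends on $\alpha$. The Dyson series in the middle bonds then gives

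$$\langle A|Q|B\rangle=\int F_\omega(A)F_\omega(B)\,d\omega,$$

with real $F_\omega$ and a positive measure. Hence $Q$ and $K$ are positive semidefinite.

In particular $\operatorname{tr}K^2\le(\operatorname{tr}K)^2$. Letting $N\to\infty$ proves the left inequality in (B.1).

**The upper bound.** For bounded $L$ the right inequality in (B.1) follows from $\|H\|\le CV$. For $\beta<V^{-6}$ it follows from

$$0\le\log Z_\Lambda-V\log(2S+1)\le\tfrac12\beta^2\|H\|^2$$

and the same estimate for $\Lambda'$. These estimates hold because $\operatorname{tr}H=0$. So let $L$ be large and $\beta\ge V^{-6}$. We choose

$$N=\lceil\beta V^6\rceil,\qquad\theta=8\log V,$$

so that $\delta\le V^{-6}$ and $ne^{-\theta}\le4\beta/V$.

We apply (2.6) with $j=1$, where $\Omega$ and $M$ now refer to the auxiliary spins. By (B.6), $\mathcal G^{1/2}\Omega$ is a product over pairs. Each factor has amplitude $\sqrt{\lambda+2}$ on the two states with one up spin, and $\sqrt\lambda$ on the other two.

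Sum the matrix units with these amplitudes and compress by $\Pi$. At each site $x$ of the two end layers, and in each time step, this inserts the operator

$$\sqrt{\lambda+2}\,\big(1+\eta S^1_x/S\big),\qquad\eta=\sqrt{\lambda/(\lambda+2)}\le S\sqrt\delta .$$

Let $X=\sum_x\log(1+\eta S^1_x/S)$, summed over the end layers. It is Hermitian, and $\|X\|\le C\sqrt\delta\,V$.

The factor $e^{\vartheta M}$ multiplies each $|\tau'\rangle\langle\tau|$ by $e^{\vartheta(\tau'-\tau)}$. That is, it conjugates the insertions in layer $L$ by $e^{\vartheta S^3_x}$. Following [22], we spread this complex rotation over the slab by means of

$$\Gamma=\exp\Big(\vartheta\sum_x\frac{x_1-1}{L-1}\,S^3_x\Big).$$

We obtain

$$\langle\Omega|Ke^{\vartheta M}|\Omega\rangle=(\lambda+2)^{n/2}\operatorname{tr}\big(e^Xe^{-\delta\,\Gamma^{-1}H_{\rm o}\Gamma}\big)^N,\tag{B.7}$$

with the trace over the physical space of the slab.

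Conjugation by $\Gamma$ affects only the bonds in direction 1. On such a bond it multiplies the mutually adjoint terms $S^+_xS^-_y$ and $S^-_xS^+_y$ by the reciprocal factors $e^{\pm\vartheta/(L-1)}$. For $|\vartheta|=2\theta\le CL$ we therefore have $\|\Gamma^{-1}H_{\rm o}\Gamma\|\le CV$ and

$$\big\|\operatorname{Re}(\Gamma^{-1}H_{\rm o}\Gamma)-H_{\rm o}\big\|\le CV\Big(\cosh\frac{\vartheta}{L-1}-1\Big)\le CV\frac{\theta^2}{L^2}.\tag{B.8}$$

We estimate (B.7) by (B.2) for $\vartheta=\pm2\theta$, and by its reverse for $\vartheta=0$. The error term is at most $C\beta\sqrt\delta\,V^2\le C\beta/V$. With (B.8) this gives

$$\log\frac{\langle\Omega|Ke^{\pm2\theta M}|\Omega\rangle}{\langle\Omega|K|\Omega\rangle}\le C\beta V\frac{\theta^2}{L^2}+\frac{C\beta}{V}.$$

Since $L\le V\le(2L)^d$, eq. (2.6) now yields

$$\operatorname{tr}K\le\|K\|\exp\Big(C\beta V\frac{\log^2L}{L^2}\Big).\tag{B.9}$$

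Finally $\|K\|^2\le\operatorname{tr}K^2$. Together with (B.3) and (B.5), this completes the proof of (B.1).
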